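\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large On K\"ahler manifolds with a regular quantization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A quantization of a compact K\"ahler manifold is called regular if the
Bergman functions of all powers of the quantum line bundle are constant.
Berezin's symbols then multiply asymptotically by the Fedosov star-product
of Wick type. The only known examples are flag manifolds. We prove that a
manifold with a regular quantization is rational, that all its cohomology
is of type $(p,p)$, and that each of its points is the centre of a
contractible affine open set. For an Einstein metric these sets are copies
of ${\bf C}^n$, and the complexified manifold is a twisted cotangent
bundle. It is enough to assume constancy for infinitely many powers. We
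deduce that the metric is homogeneous for all surfaces and for manifolds
with $b_2=1$ and index at least $n-2$.
\end{abstract}

{\bf Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq 1$, and
let $L$ be a Hermitian holomorphic line bundle whose curvature is a
K\"ahler form $\omega$. Denote by $\mu$ the Liouville measure of total mass
$1$. Given a basis $\{s_j\}$ of $H^0(M,L^k)$ which is orthonormal in
$L^2(\mu)$, Rawnsley's function [22] is
$$
\varepsilon_k=\sum_j|s_j|^2 .
$$
The power $k$ is called {\it balanced} if $\varepsilon_k$ is a positive
constant. Following Cahen, Gutt and Rawnsley [5], the quantization is called
{\it regular} if all powers are balanced. This is the compact version of
the hypothesis under which Berezin [3] established the correspondence
principle.

The condition has a natural meaning in deformation quantization. The
product of Berezin's covariant symbols has an asymptotic expansion, which
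is a star-product with separation of variables. Its classifying form differs
from $(1/\nu)\omega$ by a term $\partial\bar\partial\log\varepsilon_{1/\nu}$,
where $\varepsilon_{1/\nu}$ is the asymptotic series of $\varepsilon_k$
[15]. For a regular quantization this term vanishes. By a theorem of
Karabegov [14], the star-product is then the Fedosov star-product of Wick
type of Bordemann and Waldmann [4]. That star-product exists on every
K\"ahler manifold, and one would like to know on which manifolds it comes
from a regular quantization.

Flag manifolds with invariant integral metrics have regular quantizations.
It is a long-standing question whether there are other compact examples
(see [1,7]). The question is not local, since the complete non-homogeneous
Simanca metric has a regular quantization [7]. It is known that the scalar
curvature must be constant [18]. The other results known to us concern
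special classes of metrics. Hulin [13] proved that a compact
K\"ahler--Einstein submanifold of projective space has positive Ricci
curvature, and such surfaces were recently treated by Loi and Caib\u ar
[17]. Arezzo, Loi and Zuddas [1] showed that only finitely many powers are
balanced for non-positive K\"ahler--Einstein metrics, for non-homogeneous
toric K\"ahler--Einstein manifolds of dimension at most four, and for
Arezzo--Pacard metrics.

In this letter we obtain restrictions which hold in every dimension and for
every polarization. If infinitely many powers are balanced, then all of them
are, the manifold is rational, $h^{p,q}=0$ for $p\neq q$, and the roots of
the Hilbert polynomial are negative rational numbers (Theorem 1). In the
Einstein case, which includes all manifolds with $b_2=1$, the functions
$z^k,\ \partial\Phi/\partial z^k$ built from a K\"ahler potential $\Phi$
identify the complexification of $M$ with a twisted cotangent bundle
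(Theorem 2). These are the functions which determine a star-product with
separation of variables in [14]. We then answer the homogeneity question for
all surfaces and for Fano manifolds of large index (Theorem 3). We do not
prove homogeneity in general.

The main step is Proposition 2: Calabi's diastasis [6] centred at a point
has no critical point other than the centre. We prove it by evaluating one
integral in two ways, by a mean value property and by the stationary phase
method.

\bigskip
{\bf 1. A mean value property}

Throughout the letter we assume that infinitely many powers of $L$ are
balanced. Set $P(k)=\chi(M,L^k)$.

The second coefficient in the asymptotic expansion of $\varepsilon_k$ is a
nonzero multiple of the scalar curvature [18]. Hence $\omega$ has constant
scalar curvature. We shall use the Matsushima--Lichnerowicz theorem [16]: if
a compact K\"ahler manifold with $b_1=0$ has constant scalar curvature, then
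its Lie algebra of holomorphic vector fields is the complexification of the
algebra of Killing fields. In particular, this Lie algebra is reductive. If
the underlying complex manifold is a flag manifold, then the isometries
contain a maximal compact subgroup of ${\rm Aut}^0M$ and act transitively.

Fix a balanced $k_0$ for which $L^{k_0}$ is very ample. An orthonormal basis
divided by $\sqrt{\varepsilon_{k_0}}$ embeds $M$ in ${\bf CP}^N$, and the
metric of $L^{k_0}$ becomes the Fubini--Study metric. We denote a point of
$M$ and a vector of ${\bf C}^{N+1}$ representing it by the same letter. The
Hermitian product $\langle\cdot,\cdot\rangle$ is linear in the first
argument. Set
$$
\psi(x,y)=\frac{|\langle x,y\rangle|^2}{|x|^2|y|^2},\qquad
D(x,y)=-\log\psi(x,y),\qquad
Z_y(s)=\int_M\psi(x,y)^s\,d\mu(x).
$$
The function $D$ is the diastasis of $k_0\omega$. We write
$\psi_y=\psi(\cdot,y)$ and $D_y=D(\cdot,y)$. Denote by $H_y$ the hyperplane
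section $\{\psi_y=0\}$ and by $M_y=M\setminus H_y$ its complement. It is an
affine variety containing $y$.

{\bf Lemma 1.} {\it The function $Z_y(s)$ does not depend on $y$.}

{\it Proof.} Let $K_k$ be the reproducing kernel of $H^0(M,L^k)$. If $k$ is
balanced, then $K_k^{k_0}$ and $K_{k_0}^k$ are proportional on the diagonal.
They are holomorphic in $x$ and antiholomorphic in $y$, so they are
proportional everywhere. Thus $|K_k|^2=\varepsilon_k^2\psi^{k/k_0}$, and the
reproducing property gives $Z_y(k/k_0)=1/\varepsilon_k$. Therefore, for any
$y,y'\in M$, the difference $Z_y-Z_{y'}$ has arbitrarily large real zeros.

Set $v_y(u)=\mu\{\psi_y>u\}$, so that
$Z_y(s)=s\int_0^1u^{s-1}v_y(u)\,du$. Both $\psi$ and $\mu$ are real
analytic. By [8], $v_y$ is a polynomial in globally subanalytic functions
and their logarithms. It is thus definable in the o-minimal structure
${\bf R}_{an,exp}$ [10]. Hence, up to a finite set, $(0,1)$ is a finite
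union of intervals on each of which $v_y-v_{y'}$ is zero, positive or
negative. If it were nonzero on one of them, the rightmost such interval
would give $Z_y(s)-Z_{y'}(s)$ a strict sign for all large $s$. So
$v_y=v_{y'}$ almost everywhere. $\Box$

From now on we write $Z(s)$ for $Z_y(s)$.

{\bf Lemma 2.} {\it Let $f$ be a regular function on $M_y$, and let $s>0$ be
such that $f\psi_y^s$ is bounded. Then}
\begin{equation}
\int_M f\,\psi_y^s\,d\mu=f(y)\,Z(s).
\end{equation}

{\it Proof.} Let $k\geq1$ be an integer. For $x,y$ in the cone over $M$,
$$
\int_M\frac{\langle z,x\rangle^k\langle y,z\rangle^k}{|z|^{2k}}\,d\mu(z)
=Z(k)\langle y,x\rangle^k .
$$
Indeed, this holds for $x=y$ by Lemma 1, and both sides are holomorphic in
$y$ and antiholomorphic in $x$. Give the homogeneous polynomials of degree
$k$ the inner product with reproducing kernel $\langle z,x\rangle^k$. A
polynomial orthogonal to all $\langle\cdot,x\rangle^k$, $x\in M$, vanishes
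on $M$. So these kernels span the restrictions to $M$ of all polynomials
$\sigma$ of degree $k$, and
\begin{equation}
\int_M\frac{\sigma(z)\langle y,z\rangle^k}{|z|^{2k}}\,d\mu(z)=Z(k)\sigma(y).
\end{equation}

For every large $k$ the function $f$ has the form
$\sigma/\langle\cdot,y\rangle^k$. Then (2) is formula (1) for $s=k$.

For the given $s$, push the measures $f\psi_y^s\mu$ and $f(y)\psi_y^s\mu$
forward by $\psi_y$. We obtain two finite complex measures on $(0,1]$ which
give the same integral to $u^{k-s}$ for all large integers $k$. By the
Weierstrass approximation theorem they coincide. The equality of their total
masses is (1). $\Box$

{\bf Proposition 1.} {\it One has $Z(s)=1/P(k_0s)$. All roots of $P$ are
negative rational numbers.}

{\it Proof.} For large $k$ every section of $L^{k_0k}$ comes from a
polynomial. By (2), the reproducing kernel of this bundle is
$\langle x,y\rangle^k/Z(k)$. Integration over the diagonal gives
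$1/Z(k)=P(k_0k)$. The function $P(k_0s)Z(s)-1$ is holomorphic and of
polynomial growth for ${\rm Re}\,s>0$, and it vanishes at all large
integers. By Carlson's theorem it is zero.

The complex power $\psi_y^s$ of a non-negative real analytic function
extends meromorphically to ${\bf C}$, with poles at negative rational
numbers only [2]. Every root of $P(k_0s)$ is a pole of $Z$. $\Box$

\bigskip
{\bf 2. The critical points of the diastasis}

{\bf Proposition 2.} {\it For every $y\in M$, the only critical point of
$D_y$ on $M_y$ is $y$.}

{\it Proof.} Suppose that $c\neq y$ is a critical point. Choose unit vectors
$c,y$ with $\langle c,y\rangle>0$, and set $\tau=\psi(c,y)<1$. Consider on
$M_y$ the functions
$$
f(z)=\frac{\langle z,c\rangle^2}{\langle z,y\rangle^2},\qquad G=f\,\psi_y .
$$
We have $|G|=\psi_c\leq1$, $G(c)=1$ and $f(y)=\tau$. Lemma 2, applied to
$f^k$ with $s=k$, gives
\begin{equation}
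\int_M G^k\,d\mu=\tau^kZ(k)\leq\tau^k .
\end{equation}

Now we compute the same integral by the stationary phase method. The modulus
$|G|=\psi_c$ attains its maximum only at $c$, and this maximum is
nondegenerate. Since $f$ is holomorphic and $c$ is critical for $\psi_y$,
$$
\bar\partial\log G=\bar\partial\log\psi_y=0\quad\hbox{at }c .
$$
The real part of $\log G$ is also stationary at $c$. Therefore
$\partial\log G=0$ at $c$ as well. In real coordinates $u\in{\bf R}^{2n}$
centred at $c$ we thus have
$$
\log G=-Q(u)+O(|u|^3),
$$
where $Q$ is a complex quadratic form with positive definite real part.
Rescale $u$ by $k^{-1/2}$. Dominated convergence gives
$$
\lim_{k\to\infty}k^n\int_MG^k\,d\mu=a\int_{{\bf R}^{2n}}e^{-Q(u)}\,du
=a\,\pi^n(\det Q)^{-1/2}\neq0,
$$
where $a>0$ is the density of $\mu$ at $c$. This contradicts (3). $\Box$

Let $\bar M$ be the conjugate manifold. The {\it complexification} of $M$ is
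the smooth affine variety
$$
U=\{(x,y)\in M\times\bar M:\ \langle x,y\rangle\neq0\}.
$$
It contains the diagonal $\Delta$ as a totally real submanifold of half the
real dimension.

{\bf Proposition 3.} {\it Every $M_y$ is diffeomorphic to ${\bf R}^{2n}$,
and $\Delta$ is a deformation retract of $U$. The manifold $M$ is simply
connected, and $H^{p,q}(M)=0$ for $p\neq q$.}

{\it Proof.} The function $D_y:M_y\to[0,\infty)$ is proper, and its only
critical point is a nondegenerate minimum. Its gradient flow gives the first
assertion. The function $D:U\to[0,\infty)$ is also proper. By Proposition 2
its critical set is $\Delta$, where it has a Morse--Bott minimum. This gives
the second assertion. As $M_y$ is the complement of a divisor, $\pi_1(M_y)$
maps onto $\pi_1(M)$, so $M$ is simply connected.

Let $p_1:U\to M$ and $p_2:U\to\bar M$ be the projections. Their restrictions
to $\Delta$ coincide as maps of topological spaces. Hence $p_1^*$ and
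$p_2^*$ are one and the same isomorphism $H^j(M,{\bf Q})\to H^j(U,{\bf Q})$.
Both projections are algebraic, and a bijective morphism of mixed Hodge
structures is an isomorphism [9]. Thus the identity map
$H^j(M)\to H^j(\bar M)$ is an isomorphism of Hodge structures. This means
that $H^{p,q}(M)=H^{q,p}(M)$ as subspaces of $H^j(M,{\bf C})$, so both
vanish for $p\neq q$. $\Box$

In particular, ${\rm Pic}\,M=H^2(M,{\bf Z})$ is a free abelian group. Denote
its rank by $\rho$.

{\bf Lemma 3.} {\it Every $H_y$ has exactly $\rho$ irreducible components.
There exist a basis $L_1,\dots,L_\rho$ of ${\rm Pic}\,M$, holomorphic
sections $\kappa_i$ of $L_i\boxtimes\bar L_i$ on $M\times\bar M$ with
distinct prime divisors, and positive integers $m_i$ such that}
\begin{equation}
\langle x,y\rangle=\prod_{i=1}^\rho\kappa_i(x,y)^{m_i}.
\end{equation}

{\it Proof.} The group $H^2(M,M_y;{\bf Z})=H_{2n-2}(H_y,{\bf Z})$ is freely
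generated by the components of $H_y$. It is isomorphic to $H^2(M,{\bf Z})$,
because $M_y$ is contractible.

Similarly, $H^1(U,{\bf Z})=0$, so the classes of the components of
$(M\times\bar M)\setminus U$ form a basis of the kernel of the map
$$
H^2(M\times\bar M,{\bf Z})\to H^2(U,{\bf Z})=H^2(\Delta,{\bf Z}).
$$
This kernel consists of the pairs $(a,-a)$, $a\in H^2(M,{\bf Z})$. These are
the Chern classes of the bundles $A\boxtimes\bar A$ with
$A\in{\rm Pic}\,M$. Line bundles on $M\times\bar M$ are determined by their
Chern classes, and (4) follows. $\Box$

{\bf Proposition 4.} {\it For every $k\geq1$ one has $\varepsilon_k=P(k)$.}

{\it Proof.} By (4), $L^{k_0}=\bigotimes L_i^{m_i}$. Since the $L_i$ form a
basis, $k_0$ divides every $m_i$. So there is a section $\kappa$ of
$L\boxtimes\bar L$ with $\kappa^{k_0}=\langle x,y\rangle$. Multiplying it by
a root of unity, we may assume that it is positive on the diagonal. Its
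pointwise squared norm is $\psi^{1/k_0}$.

For $\sigma\in H^0(M,L^k)$ apply Lemma 2 to $f=\sigma/\kappa(\cdot,y)^k$
with $s=k/k_0$. It shows that $\kappa^k/Z(k/k_0)$ is the reproducing kernel
of $H^0(M,L^k)$. By Proposition 1, $\varepsilon_k=P(k)$. $\Box$

\bigskip
{\bf 3. The twisted cotangent bundle}

For $x\in M$ let $\hat T_x\subset{\bf C}^{N+1}$ be the tangent space to the
cone over $M$ at $x$. Denote by ${\cal T}_x$ the set of hyperplanes in
$\hat T_x$ which do not contain $x$. It is an affine space over $T_x^*M$.
These spaces form an algebraic affine bundle ${\cal T}\to M$, the {\it
twisted cotangent bundle} of $L^{k_0}$. It is called a canonical extension
of $M$ in [12]. Define a morphism of algebraic varieties
$$
\gamma:U\to{\cal T},\qquad \gamma(x,y)=(x,\ \hat T_x\cap y^\perp).
$$

Let $\{z^k\}$ be holomorphic coordinates on $M$ and $\{w^l\}$ holomorphic
coordinates on $\bar M$. Using local holomorphic lifts of $x$ and $y$, set
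$\Phi(x,y)=\log\langle x,y\rangle$. The restriction of $\Phi$ to $\Delta$ is
a potential of $k_0\omega$. In these terms
$$
\gamma=\Bigl(z^k,\ \frac{\partial\Phi}{\partial z^k}\Bigr),
$$
and the Jacobian of $\gamma$ is
$J=\det(\partial^2\Phi/\partial z^k\partial w^l)$. It does not vanish on
$\Delta$.

The complex conjugate of the restriction of $\gamma$ to the fibre over $y$
is the regular map
$$
b_y:M_y\to{\bf C}^n,\qquad
b_y(x)=\Bigl(\frac{\partial\Phi}{\partial w^l}(x,y)\Bigr).
$$
Up to an affine transformation, its components are the Bochner coordinates
centred at $y$ (see [6]). Geometrically, $b_y$ is the orthogonal projection
of $M_y$, lying in the affine chart $\langle\cdot,y\rangle=1$, onto its
tangent space at $y$.

{\bf Proposition 5.} {\it The morphism $\gamma$ is birational, and it is an
open embedding on the set $J\neq0$. For every $y$, the map $b_y$ is an open
embedding on a Zariski neighbourhood of $y$.}

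{\it Proof.} The equality $\gamma(x,y)=\gamma(x,x)$ means that
$\partial D_y=0$ at $x$. As $D_y$ is real, Proposition 2 shows that this
happens only for $y=x$. Thus every fibre of $\gamma$ over a point of
$\gamma(\Delta)$ consists of one point.

The map $\gamma$ is locally biholomorphic along $\Delta$, and a holomorphic
function vanishing on $\Delta$ vanishes near it. So $\gamma$ is dominant and
generically finite, and $\gamma(\Delta)$ is Zariski dense in ${\cal T}$. In
particular, $\gamma(\Delta)$ meets the Zariski open set over which all
fibres have exactly $\deg\gamma$ points. Hence $\deg\gamma=1$.

By Zariski's main theorem, a quasi-finite birational morphism to a smooth
variety is an open embedding. We apply this on the set $J\neq0$ and then
restrict to the fibre over $y$. $\Box$

Propositions 1, 3, 4 and 5 together give our first result.

{\bf Theorem 1.} {\it Let $M$ be a compact connected K\"ahler manifold with
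a quantum line bundle $L$, and suppose that infinitely many powers of $L$
are balanced. Then\\
(i) the quantization is regular;\\
(ii) $M$ is a rational variety, and the Bochner coordinates centred at any
point are birational;\\
(iii) the affine set $M_y$ on which the diastasis centred at $y$ is finite
is diffeomorphic to ${\bf R}^{2n}$ for every $y$;\\
(iv) $H^{p,q}(M)=0$ for $p\neq q$;\\
(v) all roots of the Hilbert polynomial of $L$ are negative rational
numbers.}

For Einstein metrics the morphism $\gamma$ is an isomorphism. The analytic
continuation of the Einstein equation used below goes back to Hulin [13].

{\bf Theorem 2.} {\it Assume in addition that $c_1(M)$ is proportional to
$c_1(L)$, as is the case if $b_2(M)=1$. Then $\gamma:U\to{\cal T}$ is an
isomorphism, and $b_y:M_y\to{\bf C}^n$ is an isomorphism for every $y$. In
particular, ${\cal T}$ is affine and the tangent bundle of $M$ is big.}

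{\it Proof.} Since the scalar curvature is constant, the Ricci form is
harmonic. It is therefore proportional to $\omega$. Continuing this relation
analytically from $\Delta$, we get an identity of meromorphic tensors on
$U$,
$$
\frac{\partial^2\log J}{\partial z^k\partial w^l}
=-\lambda\,\frac{\partial^2\Phi}{\partial z^k\partial w^l},
$$
with a constant $\lambda$. The right-hand side is holomorphic on $U$.

Suppose that $J$ vanishes to order $m>0$ on a prime divisor $B\subset U$
with local equation $t=0$. The coefficient of $t^{-2}$ on the left-hand side
is $-m\,(\partial t/\partial z^k)(\partial t/\partial w^l)$, and it must
vanish on $B$. So either all $\partial t/\partial z^k$ or all
$\partial t/\partial w^l$ vanish on $B$. Then $B$ is the preimage of a
divisor under $p_1$ or $p_2$, and it meets $\Delta$. This is impossible,
because $J\neq0$ on $\Delta$.

By Proposition 5, $\gamma$ and all the maps $b_y$ are open embeddings. The
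complement of the affine open set $b_y(M_y)$ in ${\bf C}^n$ is either empty
or a hypersurface. In the second case $H^1(M_y,{\bf Z})\neq0$, contrary to
Proposition 3. Thus every $b_y$ is onto, and so is $\gamma$.

Finally we recall from [12] why the tangent bundle is big. Since
${\cal T}\cong U$ is affine of dimension $2n$, the regular functions of
degree at most $k$ along the fibres form a space of dimension at least
$ck^{2n}$, with $c>0$. This dimension does not exceed
$\sum_{j\leq k}h^0(M,S^jTM)$. $\Box$

\bigskip
{\bf 4. Homogeneity}

By the Matsushima--Lichnerowicz theorem, the metric is homogeneous as soon
as the complex manifold $M$ is a flag manifold. We first check this for
surfaces.

{\bf Proposition 6.} {\it If $n=2$, then $M$ is ${\bf CP}^2$ or
${\bf CP}^1\times{\bf CP}^1$.}

{\it Proof.} It suffices to show that $\rho\leq2$. Indeed, the rational
surface $M$ is then ${\bf CP}^2$ or a Hirzebruch surface ${\bf F}_e$, and
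the automorphism group of ${\bf F}_e$ is not reductive for $e\geq1$.

Suppose that $\rho\geq3$. Take a general point $y$, and let $C_i$ be the
divisor of $\kappa_i(\cdot,y)$. The divisor $\sum C_i$ is reduced, and each
$C_i$ is nonzero. By Lemma 3, the $C_i$ are the irreducible components of
$H_y$.

Since $\kappa_i(x,x)\neq0$, the bundle $L_i$ has no base points. For the
same reason $\kappa_i$ defines a morphism $\phi_i:\bar M\to|L_i|$, which
sends $y$ to $C_i$ and pulls ${\cal O}(1)$ back to $\bar L_i$. By the Hodge
index theorem, $L_i\cdot L_j>0$ for $i\neq j$, so any two of the curves
$C_i$ meet. On the other hand,
$$
H_1(H_y,{\bf Z})=H^3(M,M_y;{\bf Z})=H^3(M,{\bf Z})=0 .
$$
Hence no two of the curves meet in two points, and no three form a triangle.
It follows that all the $C_i$ pass through one point $q$.

Regard $b_y$ as a birational map from $M$ to ${\bf CP}^2$. Call a prime
divisor on $M$, or on a blow-up of $M$, {\it dominant} if $b_y$ maps it onto
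the line at infinity. By birationality, at most one divisorial valuation is
dominant, and its divisor is mapped onto that line with degree one.

If $L_i^2>0$, then $C_i$ is dominant. Indeed, $\phi_i$ is then an immersion
at the general point $y$. So the sections $\kappa_i$,
$\partial\kappa_i/\partial w^1$, $\partial\kappa_i/\partial w^2$ of $L_i$
are linearly independent, and the last two remain independent on $C_i$. Near
a general point of $C_i$, formula (4) gives
$b_y=m_i\,\partial_w\kappa_i/\kappa_i+O(1)$. Thus $C_i$ is mapped to the
line at infinity by the nonconstant map
$[\partial\kappa_i/\partial w^1:\partial\kappa_i/\partial w^2]$.

If $L_i^2=0$, then $|L_i|$ is a pencil, since it is free and has a prime
member. It defines a fibration $\pi_i:M\to|L_i|={\bf CP}^1$ with fibre
$C_i$. For two such indices, the maps $(\pi_i,\pi_j)$ and $(\phi_i,\phi_j)$
are generically finite onto ${\bf CP}^1\times{\bf CP}^1$. So $C_i$ and $C_j$
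are general fibres, and they are smooth and transversal.

At most one index has $L_i^2>0$, and we may assume that $L_1^2=L_2^2=0$. Use
$z=(\pi_1,\pi_2)$ as coordinates near $q$, and $w=(\phi_1,\phi_2)$ as
coordinates near $y$. Set $\xi=z-w$ and expand
$$
\langle x,y'\rangle=\sum_{j\geq m}F_j(\xi;w),
$$
where $y'$ is the point with coordinates $w$, and $F_j$ is homogeneous of
degree $j$ in $\xi$. As $y$ is general, we can choose $m$ so that $F_m$ is
not the zero polynomial at $y'=y$. Let $t$ be the number of its distinct
linear factors, that is, of distinct tangents to $H_y$ at $q$. Then
$t\geq2$.

Differentiating in $w$ at fixed $z$, we find that
$$
b_y=-\nabla_\xi\log F_m+O(1)
$$
as $\xi\to0$ in a general direction. Multiplying $\nabla_\xi\log F_m$ by the
product of the distinct linear factors gives two forms of degree $t-1$. They
have no common zero on these factors. They have none elsewhere either,
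because $\xi\cdot\nabla_\xi\log F_m=m\neq0$. So the exceptional curve of the
blow-up of $q$ is mapped onto the line at infinity with degree $t-1$.

Consequently $t=2$, and none of the $C_i$ is dominant. But then $L_i^2=0$
for all $i$, so the curves $C_i$ are pairwise transversal at $q$. This gives
$t=\rho\geq3$, a contradiction. $\Box$

Now let $b_2(M)=1$. Being rational, $M$ is a Fano manifold. Let $H$ be the
ample generator of ${\rm Pic}\,M$, set $d=H^n$, and define the index $\iota$
by $-K_M=\iota H$. If $\iota\geq n$, then $M$ is a projective space or a
quadric by the Kobayashi--Ochiai theorem. For $n\geq3$ we use the following
further parts of the classification of Fano manifolds with $b_2=1$.

(a) If $\iota=n-1$ and $d>4$, then $d=5$ and $M$ is a linear section of
${\rm Gr}(2,5)$ [11].

(b) If $\iota=n-2$ and $d>8$, then $d=10,12,14,16,18$ or $22$, and
$n\leq6,10,8,6,5$ or $3$ respectively. For $d=12,14,16,18$ the manifold is a
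linear section of the spinor variety $S_{10}$, of ${\rm Gr}(2,6)$, of the
Lagrangian Grassmannian ${\rm LG}(3,6)$, or of the adjoint variety of $G_2$,
respectively [19,20].

(c) The smooth hyperplane sections of ${\rm Gr}(2,5)$ and of $S_{10}$ have
non-reductive automorphism groups [21].

{\bf Proposition 7.} {\it If $b_2(M)=1$ and $\iota\geq n-2$, then $M$ is a
flag manifold.}

{\it Proof.} We may assume that $n\geq3$ and $\iota<n$. The polynomial
$p(s)=\chi(M,sH)$ has leading coefficient $d/n!$. By Kodaira vanishing,
$p(0)=1$ and $p(-j)=0$ for $0<j<\iota$. By Serre duality,
$p(-\iota-s)=(-1)^np(s)$. All roots of $p$ are real by Proposition 1.

If $\iota=n-1$, the listed properties give
$$
p(s)=\frac d{n!}\,(s+1)\cdots(s+n-2)\Bigl(s^2+\iota s+\frac{n(n-1)}d\Bigr).
$$
The roots are real only if $d\geq4n/(n-1)>4$. By (a), $d=5$ and $n\geq5$. So
$M$ is ${\rm Gr}(2,5)$ or its hyperplane section. The latter is excluded by
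(c).

If $\iota=n-2$, then
$$
p(s)=\frac d{n!}\,(s+1)\cdots(s+n-3)\Bigl(s+\frac\iota2\Bigr)
\Bigl(s^2+\iota s+\frac{2n(n-1)}d\Bigr).
$$
The roots are real only if $d\geq8n(n-1)/(n-2)^2>8$. By (b), the pair
$(d,n)$ is one of
$$
(18,5),\quad(16,6),\quad(14,8),\quad(14,7),\quad(12,10),\quad(12,9).
$$
The last case is excluded by (c). In the case $(14,7)$, $M$ is a smooth
hyperplane section of ${\rm Gr}(2,6)$, which is the Grassmannian of
isotropic planes in a symplectic ${\bf C}^6$. In the other four cases $M$ is
one of the flag manifolds listed in (b). $\Box$

A rational curve is ${\bf CP}^1$, so Propositions 6 and 7 yield

{\bf Theorem 3.} {\it Let $M$ be a compact connected K\"ahler manifold of
dimension $n$ with a quantum line bundle which has infinitely many balanced
powers. Suppose that $n\leq2$, or that $b_2(M)=1$ and the index of $M$ is at
least $n-2$. Then $M$ is a flag manifold with a homogeneous metric.}

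The general case remains open. For Einstein metrics, Theorem 2 reduces it to
a question of algebraic geometry in which no metric appears: is a Fano
manifold with an affine twisted cotangent bundle necessarily a flag
manifold?

\bigskip
{\bf References}

\noindent 1. Arezzo, C., Loi, A. and Zuddas, F.: On homothetic balanced
metrics, {\it Ann. Global Anal. Geom.} {\bf 41} (2012), 473--491.

\noindent 2. Atiyah, M. F.: Resolution of singularities and division of
distributions, {\it Comm. Pure Appl. Math.} {\bf 23} (1970), 145--150.

\noindent 3. Berezin, F. A.: Quantization, {\it Math. USSR Izv.} {\bf 8}
(1974), 1109--1165.

\noindent 4. Bordemann, M. and Waldmann, S.: A Fedosov star product of Wick
type for K\"ahler manifolds, {\it Lett. Math. Phys.} {\bf 41} (1997),
243--253.

\noindent 5. Cahen, M., Gutt, S. and Rawnsley, J.: Quantization of K\"ahler
manifolds, I, {\it J. Geom. Phys.} {\bf 7} (1990), 45--62; II, {\it Trans.
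Am. Math. Soc.} {\bf 337} (1993), 73--98.

\noindent 6. Calabi, E.: Isometric imbedding of complex manifolds, {\it Ann.
of Math.} {\bf 58} (1953), 1--23.

\noindent 7. Cannas Aghedu, F. and Loi, A.: The Simanca metric admits a
regular quantization, {\it Ann. Global Anal. Geom.} {\bf 56} (2019),
583--596.

\noindent 8. Comte, G., Lion, J.-M. and Rolin, J.-P.: Nature log-analytique
du volume des sous-analytiques, {\it Illinois J. Math.} {\bf 44} (2000),
884--888.

\noindent 9. Deligne, P.: Th\'eorie de Hodge, II, {\it Publ. Math. IH\'ES}
{\bf 40} (1971), 5--57.

\noindent 10. van den Dries, L., Macintyre, A. and Marker, D.: The
elementary theory of restricted analytic fields with exponentiation, {\it
Ann. of Math.} {\bf 140} (1994), 183--205.

\noindent 11. Fujita, T.: {\it Classification Theories of Polarized
Varieties,} London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press,
1990.

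\noindent 12. Greb, D. and Wong, M. L.: Canonical complex extensions of
K\"ahler manifolds, {\it J. London Math. Soc.} {\bf 101} (2020), 786--827.

\noindent 13. Hulin, D.: K\"ahler--Einstein metrics and projective
embeddings, {\it J. Geom. Anal.} {\bf 10} (2000), 525--528.

\noindent 14. Karabegov, A. V.: On Fedosov's approach to deformation
quantization with separation of variables, Mannheimer Manuskripte 240
(1999).

\noindent 15. Karabegov, A. V. and Schlichenmaier, M.: Identification of
Berezin--Toeplitz deformation quantization, {\it J. Reine Angew. Math.}
{\bf 540} (2001), 49--76.

\noindent 16. Lichnerowicz, A.: {\it G\'eom\'etrie des groupes de
transformations,} Dunod, Paris, 1958.

\noindent 17. Loi, A. and Caib\u ar, M.: Projectively induced
K\"ahler--Einstein surfaces, arXiv:2609.22832.

\noindent 18. Lu, Z.: On the lower order terms of the asymptotic expansion
of Tian--Yau--Zelditch, {\it Amer. J. Math.} {\bf 122} (2000), 235--273.

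\noindent 19. Mella, M.: Existence of good divisors on Mukai varieties, {\it
J. Algebraic Geom.} {\bf 8} (1999), 197--206.

\noindent 20. Mukai, S.: Biregular classification of Fano 3-folds and Fano
manifolds of coindex 3, {\it Proc. Nat. Acad. Sci. USA} {\bf 86} (1989),
3000--3002.

\noindent 21. Pasquier, B.: On some smooth projective two-orbit varieties
with Picard number 1, {\it Math. Ann.} {\bf 344} (2009), 963--987.

\noindent 22. Rawnsley, J.: Coherent states and K\"ahler manifolds, {\it
Quart. J. Math. Oxford} {\bf 28} (1977), 403--415.
\end{document}
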